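\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Band}{\mathbb{B}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\renewcommand*{\epsilon}{\varepsilon}
\renewcommand*{\theenumi}{\alph{enumi}}
\renewcommand*{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cyl}{Cyl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The chromatic number of a thin slab is seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Hadwiger--Nelson problem for a plane of small positive
thickness. For every $\epsilon>0$, each coloring of
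$\R^2\times[0,\epsilon]$ in six colors has two points of the same color at
distance~$1$. Hence the chromatic number of this slab is exactly~$7$ when
$0<\epsilon<\sqrt{3/7}$. Nothing is assumed about the color classes. The
result strengthens Voronov's theorem on colorings of the plane that avoid an
interval of distances.
\end{abstract}

\section{Introduction}
For a subset $X$ of a Euclidean space, let $\chi(X)$ be the least number of
parts into which $X$ can be split so that no part contains two points at
distance~$1$. The Hadwiger--Nelson problem asks for $\chi(\R^2)$. A tiling
by hexagons gives $\chi(\R^2)\leq 7$, and the question is whether this
coloring can be beaten.

Progress came first for restricted colorings. Falconer \cite{falconer} showed
that five colors are needed if the classes are measurable. Woodall
\cite{woodall} and Townsend \cite{townsend} showed that six are needed if the
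classes are made of the regions of a map. Sokolov and Voronov
\cite{sokolov} reached seven for a class of maps that includes the polygonal
ones. Voronov \cite{voronov} proved that seven colors are needed if a whole
interval of distances around $1$ is forbidden, however short the interval is.

For unrestricted colorings and a single distance, the lower bound was raised
to five by de Grey \cite{degrey}, and recently to six by OpenAI
\cite{openai}. The latter proof turns an arbitrary coloring into a measurable
one. Reductions of this kind in higher dimensions are due to Davies
\cite{davies} and to Koshelev, Kupavskii and Voronov \cite{kkv}. Thanks to
them, the analysis of measurable sets with excluded distances, developed by
Bukh \cite{bukh} among others, now bears on ordinary chromatic numbers.

Kanel-Belov, Voronov and Cherkashin \cite{kvc} considered the problem in
which the distance is kept exact and the plane is given a small thickness.
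For small $\epsilon>0$ they proved
\begin{equation*}
5\leq\chi\bigl(\R^2\times[0,\epsilon]\bigr)\leq 7,\qquad
6\leq\chi\bigl(\R^2\times[0,\epsilon]^2\bigr)\leq 7.
\end{equation*}
By \cite{openai}, both numbers are $6$ or $7$. We determine them.

\begin{theorem}\label{main}
For every $\epsilon>0$ we have $\chi\bigl(\R^2\times[0,\epsilon]\bigr)\geq 7$.
Consequently,
\begin{equation*}
\chi\bigl(\R^2\times[0,\epsilon]^k\bigr)=7
\qquad\text{whenever }k\geq 1\text{ and }0<\epsilon<\sqrt{3/(7k)}.
\end{equation*}
\end{theorem}

The upper bound is the known one. In the seven-coloring by hexagons of
diameter $d$, distinct hexagons of one color are at least $d\sqrt7/2$ apart.
If $2/\sqrt7<d<\sqrt{1-k\epsilon^2}$, then the prisms over the hexagons color
$\R^2\times[0,\epsilon]^k$ properly.

The compactness theorem of de Bruijn and Erd\H{o}s \cite{debruijn} gives a
finite form of the result.

\begin{corollary}
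For every $\epsilon>0$ there is a finite $7$-chromatic unit distance graph in
$\R^3$ all of whose vertices lie within $\epsilon$ of a plane.
\end{corollary}

Theorem~\ref{main} contains Voronov's theorem, since a coloring of the plane
that avoids the distances in $[\sqrt{1-\epsilon^2},1]$ is the same thing as a
proper coloring of the slab that does not depend on the height. It also shows
that the bound $\chi(\R^3)\geq7$ of \cite{kkv} is already forced by an
arbitrarily thin part of the space. It does not determine $\chi(\R^2)$.

Apart from textbook material, the proof uses one outside result, the rigidity
theorem of \cite{openai}. It serves only to make the coloring measurable. The
main work is to show that a measurable six-coloring of a slab, however rough,
contains continua along which three fixed colors meet. We call them
\emph{threads}. To find them we blur the color classes, in the manner of the
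zooming-out operator of \cite{bukh}. In three dimensions the defects that
blurring creates are so rare that a generic curve or surface does not see
them. Once threads are available, we adapt Voronov's winding argument to
them.

\section{The planar picture and the main idea}
This section is an informal guide, and nothing later depends on it.

Imagine a six-coloring of the plane by closed tiles, in which even the
boundaries of tiles of one color avoid distance~$1$. Let $u$ be a point where
colors $1,2,3$ meet, and call $\{1,2,3\}$ its type. The unit circle about $u$
is colored by $4,5,6$. Two prohibitions follow. First, points of
complementary types cannot be closer than $2$, because their circles would
cross at a point with no color. Second, points of equal types cannot be at a
distance between $1$ and $2$, as one sees by sliding a unit segment with one
end on each circle. This use of circles and of the winding of their colors
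comes from \cite{voronov}.

Along the circle about $u$, the colors run through the cycle $4,5,6$ at least
three times. The borders between $4$ and $5$ enter the disk and must end
there. By the second prohibition, they end at points of three different types.
The same is true of the other two pairs of colors, so the disk contains all
nine types that have one color in common with $\{1,2,3\}$. By the first
prohibition, it contains no type that has exactly two colors in common with
$\{1,2,3\}$. As this holds for every $u$, the third color cannot change from
one end of a border to the other, which leads to a contradiction.

A measurable coloring has neither tiles nor borders. Blurring it at a scale
$r$ creates them, at the price of some monochromatic unit pairs. The Fourier
transform of the unit sphere in $\R^3$ decays like $1/\abs{\xi}$, and so these
pairs have measure $o(r)$. That is just enough for sliding a unit segment
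along a generic path.

The harder matter is to obtain a circle that is entirely free of three
colors. A single point where the three colors meet does not provide one, but
a continuum of such points does. In a slab, the triple points of the blurred
coloring form curves. However, the type may change along a curve at a point
where four colors meet, and as $r\to0$ such changes might cut every curve to
dust. We show that the changes cancel locally, except near a fixed totally
disconnected set.

\section{Notation}
We fix $0<\epsilon\leq1/100$. The third coordinate of a point of $\R^3$ is
its \emph{height}. Put
\begin{equation*}
\Cyl(a,b)=\{x\in\R^3: x_1^2+x_2^2<a^2,\ \abs{x_3}<b\},\qquad
\Omega=\Cyl(100,\epsilon),\qquad \Omega'=\overline{\Cyl(50,\epsilon/2)}.
\end{equation*}
We write $\abs{A}$ for Lebesgue measure, $B(x,r)$ for an open ball, and $S(x)$
for the unit sphere about $x$. The uniform probability measure on $S(0)$ is
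$\sigma$. We use two of its standard properties. First,
$\hat\sigma(\xi)=\sin(2\pi\abs\xi)/(2\pi\abs\xi)$. Second, if $e,e'$ are
independent with law $\sigma$, then $e+e'$ has density $1/(8\pi\abs x)$ on
$B(0,2)$, and given $e+e'=x$ the vector $e$ is uniform on the circle
$S(0)\cap S(x)$.

A \emph{continuum} is a compact connected set with more than one point. It
has no isolated points. If $u$ lies in a continuum $K$ and $\rho$ is small,
then the component of $u$ in $K\cap\overline{B(u,\rho)}$ reaches the boundary
of the ball \cite[Chapter~V]{nadler}. Thus $K$ has arbitrarily small
subcontinua through $u$. Limits of compact sets are taken in the Hausdorff
metric.

\begin{definition}
A \emph{measurable six-coloring} is a family of disjoint Borel sets
$A_1,\dotsc,A_6\subset\Omega$ that covers almost all of $\Omega$, such that
every point of $A_i$ is a density point of $A_i$, and no two points of $A_i$
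are at distance~$1$.
\end{definition}

Since $\epsilon$ can be arbitrarily small, theorem~\ref{main} follows from
the next two statements.

\begin{theorem}\label{transfer}
If $\chi\bigl(\R^2\times(-\epsilon,\epsilon)\bigr)\leq 6$, then there is a
measurable six-coloring.
\end{theorem}

\begin{theorem}\label{measurable}
There is no measurable six-coloring.
\end{theorem}

\section{Reduction to measurable colorings}
Identify $\R^2$ with $\C$. Let $E\subset\C$ be the field of algebraic
numbers, and let $U=\{u\in E:\abs u=1\}$. The maps $x\mapsto ux+z$ with
$u\in U$ and $z\in E$ form a countable solvable group $E\rtimes U$.

Theorem~2.3 of \cite{openai} says that a $U$-invariant probability measure on
the dual of the discrete group $E$ is the Haar measure, provided it gives no
mass to the characters that are continuous in the topology of $\C$. Together
with lemma~4.1 of that paper, it yields the following statement. The deduction
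is written out in \cite[Section~5]{lisu}.

\begin{theorem}[OpenAI]\label{rigidity}
Let $E\rtimes U$ act by measure-preserving maps on a standard probability
space, and let $T_z$, $z\in E$, be the translation operators on $L^2$. Let
$H$ be the space of those $f\in L^2$ for which $\norm{T_zf-f}\to0$ as
$\abs z\to0$. Then the orthogonal projection $P$ onto $H$ is a conditional
expectation, and the operators $T_z$ on $H$ extend to a strongly continuous
unitary action of $\C$. If $f$ is $U$-invariant, then
\begin{equation*}
\langle f,T_zf\rangle=\langle Pf,T_zPf\rangle
\qquad\text{for all }z\in E\setminus\{0\}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of theorem~\ref{transfer}]
Let $Q$ be the set of rationals in $(-\epsilon,\epsilon)$. The proper
six-colorings of $E\times Q$ form a non-empty compact metrizable space
$\mathcal X$. The amenable group $E\rtimes U$ acts on it, so there is an
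invariant probability measure. Let $f_{i,t}$ be the indicator of the event
that $(0,t)$ has color $i$. These functions are $U$-invariant. The functions
$Pf_{i,t}$ are nonnegative, and their sum over $i$ is $1$.

Put $\rho(s,t)=\sqrt{1-(s-t)^2}$. Polarizing the identity in
theorem~\ref{rigidity}, we get
\begin{equation*}
\langle Pf_{i,s},T_zPf_{i,t}\rangle=\langle f_{i,s},T_zf_{i,t}\rangle=0
\end{equation*}
for $s,t\in Q$ and $z\in E$ with $\abs z=\rho(s,t)$. By continuity the left
side vanishes for all $z\in\C$ of this modulus.

Let $D\subset\C$ be the disk of radius $100$ about $0$. The continuous map
$x\mapsto T_xPf_{i,t}$ defines an element of $L^2(D\times\mathcal X)$. Fix a
typical point of $\mathcal X$. By Fubini's theorem we obtain measurable
functions $F_{i,t}\colon\C\to[0,1]$, vanishing off $D$, with
$\sum_iF_{i,t}=1$ almost everywhere on $D$ and
\begin{equation}\label{planar}
\langle F_{i,s},\mu_{\rho(s,t)}*F_{i,t}\rangle=0\qquad(s,t\in Q).
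\end{equation}
Here $\mu_\rho$ is the uniform probability measure on the circle of radius
$\rho$.

It remains to deal with the heights. Take step functions
$q_n\colon(-\epsilon,\epsilon)\to Q$ with $\abs{q_n(t)-t}\leq1/n$, and define
$F_i^n(x,t)=F_{i,q_n(t)}(x)$ on $\Omega$. Then
\begin{equation*}
\langle F_i^n,\sigma*F_i^n\rangle=\frac12\iint
\langle F_{i,q_n(s)},\mu_{\rho(s,t)}*F_{i,q_n(t)}\rangle\,ds\,dt.
\end{equation*}
Since $\hat\mu_1$ is continuous and vanishes at infinity, we have
$\norm{\hat\mu_\rho-\hat\mu_{\rho'}}_\infty\to0$ as $\rho-\rho'\to0$,
uniformly for $\rho,\rho'\in[1/2,1]$. So \eqref{planar} and Plancherel's
theorem give $\langle F_i^n,\sigma*F_i^n\rangle\to0$.

Pass to a subsequence along which $F_i^n\to F_i$ weakly in $L^2(\Omega)$ for
every $i$. The Fourier transforms converge pointwise and boundedly, and
$\hat\sigma$ vanishes at infinity. Hence $\langle F_i,\sigma*F_i\rangle=0$.
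The function $v\mapsto\int F_i(x)F_i(x+v)\,dx$ is continuous and nonnegative,
so it vanishes at every unit vector. It follows that no two density points of
$\{F_i>0\}$ are at distance $1$. Since $\sum_iF_i=1$ almost everywhere on
$\Omega$, we may take for $A_i$ the set of density points in $\Omega$ of
$\{F_i>0\}\setminus\bigcup_{j<i}\{F_j>0\}$.
\end{proof}

\section{Zooming out}
From now on we assume that $A_1,\dotsc,A_6$ is a measurable six-coloring, and
we work toward a contradiction. For a function $f$, let $f^r(x)$ be its
average over $B(x,r)$. Put
\begin{equation*}
p_i=1_{A_i},\qquad h_i(x)=\sigma\{e:x+e\in A_i\},\qquad
X_i=X_i(r)=\{x\in\Omega':p_i^r(x)\geq1/10\}.
\end{equation*}
The function $p_i^r$ has Lipschitz constant $O(1/r)$. For small $r$ we have
$\sum_ip_i^r=1$ on $\Omega'$, and so the closed sets $X_i$ cover $\Omega'$.
The function $h_i=p_i*\sigma$ vanishes on $A_i$. By the decay of
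$\hat\sigma$, its gradient belongs to $L^2(\R^3)$.

A \emph{unit path} is a Lipschitz map $t\mapsto\bigl(x(t),y(t)\bigr)$ from
$[0,1]$ to the set of pairs of points of $\R^3$ at distance~$1$.

\begin{lemma}\label{zoom}
There are a sequence of radii $r\to0$, numbers $\alpha_r\to0$, and compact
sets $W_r$ with the following properties. Call $x$ \emph{bad} if
$x\in X_i$ and $h_i^r(x)>\alpha_r$ for some $i$.
\begin{enumerate}
\item\label{zbad} If $x$ is bad, then $B(x,r)\subset W_r$.
\item\label{zsmall} The largest diameter of a component of $W_r$ tends to $0$.
\item\label{zsurf} Almost every translate of a given compact smooth surface
misses $W_r$ for all small $r$.
\item\label{zpath} For a given unit path and almost every rigid motion $g$,
the following holds for all small $r$: there are no $t$ and $i$ for which both
$gx(t)$ and $gy(t)$ lie in $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
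First define bad points with a fixed $\alpha>0$ in place of $\alpha_r$. If $x$
is bad, then some $h_i$ vanishes on a tenth of $B(x,r)$ and has average more
than $\alpha$ on this ball. Poincar\'e's inequality gives
\begin{equation*}
\int_{B(x,r)}\sum_i\abs{\nabla h_i}^2\geq c\alpha^2r.
\end{equation*}
Take a maximal family of disjoint balls $B(x,r)$ with bad centers, and let
$M_r$ be their number. Then $M_r=O(1/(\alpha^2r))$, so the volume of their
union tends to $0$. Hence the integral of $\sum_i\abs{\nabla h_i}^2$ over the
union tends to $0$, which means that $rM_r\to0$. Let $W_r$ be the union of the
concentric closed balls of radius $3r$. It satisfies (\ref{zbad}).

Next let $b$ be the Fourier transform of the uniform probability measure on
$B(0,1)$. Since $\langle p_i,\sigma*p_i\rangle=0$, we have
\begin{equation*}
e_r:=\sum_i\langle p_i^r,\sigma*p_i^r\rangle
=\sum_i\int\abs{\hat p_i(\xi)}^2\,\hat\sigma(\xi)\bigl(b(r\xi)^2-1\bigr)\,d\xi.
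\end{equation*}
The quantity $r^{-1}\hat\sigma(\xi)(b(r\xi)^2-1)$ is
$O\bigl(\min(r\abs\xi,1/(r\abs\xi))\bigr)$. So $e_r/r\to0$ by dominated
convergence.

Choose the $k$th radius $r<1/k$, with $\alpha_r=1/k$, so that
$rM_r+e_r/r\leq2^{-k}$. Then (\ref{zsmall}) holds because the components have
diameter at most $6rM_r$. The translates of a surface that meet $W_r$ form a
set of measure $O(rM_r)$, so (\ref{zsurf}) follows from the Borel--Cantelli
lemma. Finally, with a suitable normalization of the Haar measure,
\begin{equation*}
\int\biggl(\int_0^1\sum_ip_i^r(gx(t))\,p_i^r(gy(t))\,dt\biggr)dg=e_r.
\end{equation*}
If $gx(t),gy(t)\in X_i$ for a single $t$, then both factors are at least
$1/20$ on an interval of length $cr$, where $c>0$ depends on the path. The
motions for which this happens therefore have measure $O(e_r/r)$, and the
Borel--Cantelli lemma gives (\ref{zpath}).
\end{proof}

Below, $r$ always runs through this sequence. We pass to subsequences freely.

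We now study the points where four colors meet. Let
$\Band=\{e\in S(0):\abs{e_3}<\epsilon/4\}$, and for $w\in\R^3$ put
\begin{equation*}
E_i(w)=\{e\in\Band:h_i(w+e)=0\},\qquad \phi_i(w)=\sigma\bigl(E_i(w)\bigr).
\end{equation*}
Two points of $S(0)$ at small heights $t$ and $t'$ are at distance $1$ exactly
when their longitudes differ by the angle $\psi(t,t')$ given by
\begin{equation}\label{angle}
\cos\psi(t,t')=\frac{1/2-tt'}{\sqrt{(1-t^2)(1-t'^2)}}.
\end{equation}
The next lemma rests on the presence of odd cycles in a thin band, a fact that
is also exploited in \cite{kvc}.

\begin{lemma}\label{three}
There is an $\eta>0$ such that the following holds for small $r$ and for every
$x\in\Omega'$ that is not bad. The point $x$ lies in at most three of the sets
$X_i$. If it lies in three of them, and $\phi_j<\eta$ on $B(x,r)$, then $X_j$
is one of the three.
\end{lemma}
\begin{proof}
The function $\psi(t,t)$ is continuous and not constant on $(0,\epsilon/4)$.
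So it takes a value $2\pi a/q$ with $a,q$ integers and $q$ odd. This gives a
closed walk in $\Band$ made of $q$ unit steps. Let $2q\eta>0$ be the
probability that a random rotation keeps the walk in $\Band$. No copy of the
walk is covered by two color classes. Thus for all $x,k,l$ the set of
$e\in\Band$ with $x+e\notin A_k\cup A_l$ has measure at least $2\eta$.

Put $b_i(x)=\sigma\{e\in\Band:x+e\in A_i\}$. It follows that any four of the
functions $b_i$ have sum at least $2\eta$ almost everywhere near $\Omega'$.
Hence any four of the $b_i^r$ have sum at least $2\eta$ on $\Omega'$. Since
$h_i$ vanishes on $A_i$, we have $b_i\leq\min(h_i,\phi_i)$. If either claim
failed, then four of the numbers $b_i^r(x)$ would have sum at most
$4\alpha_r+\eta$, which is impossible for small $r$.
\end{proof}

\begin{lemma}\label{disconnected}
The functions $\phi_i$ are upper semicontinuous. The compact set
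\begin{equation*}
Y=\{w\in\Omega':\phi_i(w)\geq\eta\text{ for all }i\}
\end{equation*}
is totally disconnected.
\end{lemma}
\begin{proof}
If $f$ is continuous with compact support, then for every $w$
\begin{equation*}
\int\abs{h_i-f*\sigma}(w+e)\,d\sigma(e)\leq
\bigl(\abs{p_i-f}*\sigma*\sigma\bigr)(w)\leq
\norm{p_i-f}_{L^2}\norm{\sigma*\sigma}_{L^2}.
\end{equation*}
So $w\mapsto h_i(w+\cdot)$ is a continuous map into $L^1(\sigma)$, being a
uniform limit of such maps. In particular, the integral of $h_i(w+e)$ over
$E_i(w')$ tends to $0$ as $w'\to w$. Therefore
\begin{equation}\label{usc}
\sigma\bigl(E_i(w')\setminus E_i(w)\bigr)\to0\qquad\text{as }w'\to w,
\end{equation}
and $\phi_i$ is upper semicontinuous.

Suppose $Y$ contains a continuum $K$. By Baire's theorem, the restrictions of
$\phi_1,\dotsc,\phi_6$ to $K$ have a common point of continuity $w_0$. With
\eqref{usc}, this gives
\begin{equation}\label{lsc}
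\sigma\bigl(E_i(w_0)\setminus E_i(w)\bigr)\to0\qquad
\text{as }w\to w_0\text{ in }K.
\end{equation}
For small $\rho$ take a continuum $K_\rho\subset K\cap\overline{B(w_0,\rho)}$
that contains $w_0$ and a point $w_0+\rho v_\rho$ with $\abs{v_\rho}=1$. Let
$\rho\to0$ along a sequence for which $v_\rho$ has a limit $v$. For each $i$
choose a density point $e_i$ of $E_i(w_0)$ with $e_i\cdot v\neq0$. Put
$a=\frac14\min_i\abs{e_i\cdot v}$ and $B=B(w_0+\rho v/2,a\rho)$. For small
$\rho$, every plane orthogonal to $e_i$ that meets $B$ separates $w_0$ from
$w_0+\rho v_\rho$, and so meets $K_\rho$. We will show that
$\abs{A_i\cap B}=o(\rho^3)$ for every $i$. This is absurd, as the color
classes cover almost all of $B$.

Fix $i$ and a small $\kappa>0$. Choose a cap $D\subset S(0)$ about $e_i$, of
small radius $s$, with $\sigma(D\setminus E_i(w_0))<\kappa^2s^2$. By
\eqref{lsc}, for small $\rho$ we have
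\begin{equation}\label{cap}
\sigma\bigl(D\setminus E_i(w)\bigr)<\kappa^2s^2\qquad\text{for all }w\in K_\rho.
\end{equation}
Cut $B$ by planes orthogonal to $e_i$ into $O(1/(\kappa s))$ layers of
thickness at most $\kappa s\rho/10$. Consider one layer, and choose
$w\in K_\rho$ between its two planes. The part of the layer within
$\kappa\rho$ of $w$ has volume $O(\kappa^3s\rho^3)$. Let $A'$ be the set of
points of $A_i$ in the rest of the layer.

For $x\in A'$ we have $\abs{x-w}\leq2\rho$ and
$\abs{e_i\cdot(x-w)}\leq s\abs{x-w}/10$. The circle $S(0)\cap S(x-w)$ is given
by $e\cdot(x-w)=\abs{x-w}^2/2$. For small $\rho$ it passes within $s/2$ of
$e_i$, so a fraction at least $cs$ of it lies in $D$, where $c>0$ is absolute.
Hence, for independent $e,e'$ with law $\sigma$,
\begin{equation*}
\Pr[e\in D\text{ and }w+e+e'\in A']\geq\frac{cs}{16\pi\rho}\abs{A'}.
\end{equation*}
On the other hand, given $e$, the probability that $w+e+e'\in A'$ is zero if
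$e\in E_i(w)$, and it is always $O(\rho^2)$ because $A'\subset B$. By
\eqref{cap} the left side is $O(\kappa^2s^2\rho^2)$. Thus
$\abs{A'}=O(\kappa^2s\rho^3)$. Summing over the layers, we get
$\abs{A_i\cap B}=O(\kappa\rho^3)$ with an absolute implied constant. Since
$\kappa$ is arbitrary, we are done.
\end{proof}

\section{Threads}
Following \cite{openai}, we associate with a continuum $K$ the open set
\begin{equation*}
\Delta(K)=\Bigl\{z\in\R^3:\min_{x\in K}\abs{z-x}<1<\max_{x\in K}\abs{z-x}\Bigr\}.
\end{equation*}

\begin{definition}
A continuum $K\subset\Omega'$ \emph{carries} the color $i$ if
$K\subset\overline{A_i}$ and $\Delta(K)\cap\overline{A_i}=\emptyset$. If $I$
is a set of three colors, then a \emph{thread of type $I$} is a continuum that
carries every color in $I$.
\end{definition}

A subcontinuum carries every color that the whole continuum does. We will
often use the remark that at most two unit spheres contain a given infinite
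set.

\begin{lemma}\label{closefar}
Let $K$ and $K'$ carry the same color. Then $K$ has diameter at most $1$. If
$\abs{x-x'}>1$ for some $x\in K$ and $x'\in K'$, then $\dist(K,K')\geq1$.
\end{lemma}
\begin{proof}
The first claim holds since $K$ misses $\Delta(K)$. For the second, the set
$V=\{y\in K:\abs{y-x'}>1\}$ is infinite. It misses $\Delta(K')$, so
$\dist(V,K')\geq1$. With at most two exceptions, each $y'\in K'$ is therefore
at distance more than $1$ from some point of $V$. As $y'\notin\Delta(K)$, this
gives $\dist(y',K)\geq1$. The exceptional points satisfy the same inequality
by continuity.
\end{proof}

A \emph{tile of color $i$} is a component of $X_i\cup W_r$ that meets $X_i$.
Tiles of different colors are regarded as different. Call a point $z$
\emph{regular} if it belongs to one of the $A_i$ and $S(z)$ misses $W_r$ for
all small $r$. By lemma~\ref{zoom}(\ref{zsurf}), almost every point of
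$\Omega$ is regular. If $z\in A_i$, then $p_i^r(z)\to1$, whereas
$p_i^r(z)+p_i^r(x)\leq1$ for all $x\in S(z)$. Hence
\begin{equation}\label{regular}
\text{if $z\in A_i$ is regular, then for small $r$ no tile of color $i$ meets $S(z)$.}
\end{equation}

\begin{lemma}\label{limit}
If tiles of color $i$ converge, as $r\to0$, to a set $K$ with more than one
point, then $K$ is a continuum that carries $i$. In particular, for small $r$
all tiles have diameter less than $2$.
\end{lemma}
\begin{proof}
A limit of compact connected sets is connected. By
lemma~\ref{zoom}(\ref{zsmall}), each point of a tile is within $o(1)$ of
$X_i$, so $K\subset\Omega'\cap\overline{A_i}$. If the open set $\Delta(K)$ met
$\overline{A_i}$, it would contain a regular point $z\in A_i$. For small $r$
the tile would have points on both sides of $S(z)$, contrary to
\eqref{regular}. The last claim follows from lemma~\ref{closefar} by
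compactness.
\end{proof}

Thus we obtain a thread whenever, for arbitrarily small $r$, three tiles of
different colors share a connected set whose diameter is bounded away from
zero. We now give a way to find such tiles.

A \emph{drum} is a set $C\subset\Omega'$ together with a homeomorphism from
the product of a closed disk and an interval onto $C$. Its boundary consists
of the bottom, the top and the side. The boundary curve $\Gamma$ of the bottom
is the \emph{rim}. For each $r$, triangulate $C$ by curved simplices of
diameter at most $r^2$, so that the bottom, top and side are subcomplexes.
Give each vertex $v$ a color $i$ with $p_i^r(v)\geq1/6$. For small $r$ we have
$p_i^r>1/10$ on every simplex containing $v$. All these simplices lie in one
tile of color $i$, which we call $\pi(v)$.

The map $\pi$ induces a map from oriented integer chains of the triangulation
to those of the abstract simplex whose vertices are the tiles. It commutes
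with $\partial$ and kills degenerate simplices. Adjacent vertices of the same
color have the same tile, so a simplex has a non-zero image only if its
vertices have distinct colors.

\begin{lemma}\label{fluxlemma}
For every drum $C$ there is a $\theta>0$ such that for all small $r$ there is
a $2$-chain $c$ on the tiles with the following properties.
\begin{enumerate}
\item $\partial c=\pi(\Gamma)$.
\item If the triangle $T_1T_2T_3$ has a non-zero coefficient in $c$, then the
three tiles have distinct colors, and $T_1\cap T_2\cap T_3\cap C$ either meets
the side of $C$ or has a component of diameter at least $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By lemma~\ref{disconnected}, the union of $Y$, the bottom and the top splits
into two disjoint compact sets $Y^-$ and $Y^+$, containing the bottom and the
top respectively. Let $10\theta$ be the distance between them.

Call a tetrahedron bad if it contains a bad point. Such a tetrahedron lies in
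$W_r$. Orient all tetrahedra coherently, and group them into \emph{cells}.
Each tetrahedron that is not bad is a cell by itself. The sum of all the bad
tetrahedra in one component $P$ of $W_r$ is also a cell, denoted by $[P]$.

A cell $F$ of the first kind has at most three colors by lemma~\ref{three}, so
$\pi(\partial F)=\partial\pi(F)=0$. We claim that for small $r$
\begin{equation}\label{neutral}
\pi(\partial[P])=0\qquad\text{if }P\cap\partial C=\emptyset
\text{ and }\dist(P,Y)\geq\theta.
\end{equation}
Indeed, the open sets $\{\phi_j<\eta\}$ cover the compact set of points of $C$
at distance at least $\theta$ from $Y$. Since $P$ is small, there is a color
$j$ such that $\phi_j<\eta$ on the $r$-neighborhood of $P$. Every triangle of
$\partial[P]$ is a face of a tetrahedron that is not bad. By
lemma~\ref{three}, if such a triangle has three colors, then $j$ is among
them. Replacing each vertex by its color thus turns $\partial[P]$ into a
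$2$-cycle in which every triangle contains $j$. This cycle is zero, since
nothing can cancel the edge opposite to $j$. All vertices of one color in $P$
have the same tile, so \eqref{neutral} follows.

Let $V$ be the sum of the cells that come within $5\theta$ of $Y^-$. Let $D$
be the bottom, oriented so that it cancels in $D+\partial V$. Choose the
orientation of $C$ so that $\partial D=\Gamma$, and put
$c=\pi(D+\partial V)$. Then (a) holds. For small $r$, each triangle of
$D+\partial V$ either lies on the side or is at distance at least $3\theta$
from $Y^-\cup Y^+$.

Suppose that $T_1,T_2,T_3$ have distinct colors, that
$R=T_1\cap T_2\cap T_3\cap C$ misses the side, and that all components of $R$
have diameter less than $\theta$. Every triangle that is mapped onto
$T_1T_2T_3$ lies in $R$. For a component $Q$ of $R$ and a $2$-chain $Z$, let
$\omega_Q(Z)$ be the contribution of the triangles of $Z$ lying in $Q$ to the
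coefficient of $T_1T_2T_3$ in $\pi(Z)$. It suffices to show that
$\omega_Q(D+\partial V)=0$.

We may assume that $Q$ contains a triangle of $D+\partial V$. Then
$\dist(Q,Y^-\cup Y^+)\geq2\theta$, and so $\omega_Q(D)=0$. Let $F$ be a cell
that has a face lying in $Q$ and mapped onto $T_1T_2T_3$. If $F$ is of the
first kind, then it lies in all three tiles, hence in $Q$. If $F=[P]$, then
$P$ meets the three tiles and so lies in each of them. Therefore $P$ misses
the side. Being small, it is at distance at least $\theta$ from
$Y^-\cup Y^+$. So \eqref{neutral} applies, and also $P\subset Q$. In either
case $\omega_Q(\partial F)$ is a coefficient of $\pi(\partial F)=0$. The other
cells contribute nothing, whence $\omega_Q(\partial V)=0$.
\end{proof}

\begin{corollary}\label{exists}
There is a thread in $\overline{\Cyl(10,\epsilon/1000)}$.
\end{corollary}
\begin{proof}
Apply lemma~\ref{fluxlemma} to this cylinder. Send each tile to the horizontal
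projection of one of its points, and extend the map affinely to simplices.
Tiles have diameter less than $2$, so the image of $\pi(\Gamma)=\partial c$
winds once around the origin. Hence the image of some triangle of $c$ contains
the origin. Its three tiles have a common point, so they lie within $6$ of the
axis and miss the side. They therefore share a connected subset of the
cylinder of diameter at least $\theta$. Let $r\to0$ and use
lemma~\ref{limit}.
\end{proof}

\section{Winding around a thread}
We first describe the set $\Delta(K)$ for a small continuum $K$.

\begin{lemma}\label{shell}
Let $K\subset B(u,\tau)$ be a continuum, with $\tau$ small. Let
$(\rho,\vartheta,t)$ be cylindrical coordinates with origin $u$ and an
arbitrary axis. There are at most two \emph{exceptional} values of $t$ such
that the following holds. If $J\subset[-1/2,1/2]$ is a closed interval or a
point, and $J$ contains no exceptional value, then $\Delta(K)$ contains a
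smooth graph
\begin{equation*}
\rho=m(\vartheta,t),\quad\vartheta\in\R/2\pi\Z,\quad t\in J,\qquad
\text{with }\bigl\lVert m-\sqrt{1-t^2}\bigr\rVert_{C^1}=O(\tau).
\end{equation*}
\end{lemma}
\begin{proof}
For $x\in K$, the part of $S(x)$ with $\abs t\leq1/2$ is a graph
$\rho=s_x(\vartheta,t)$, where $s_x-\sqrt{1-t^2}$ has $C^1$-norm $O(\tau)$.
Let $m_0=\frac12(\min_xs_x+\max_xs_x)$. A point on the graph of $m_0$ belongs
to $\Delta(K)$ unless it is at distance $1$ from all of $K$. There are at most
two such points, and their $t$-coordinates are the exceptional values. Both
the maximum modulus and the Lipschitz constant of $m_0-\sqrt{1-t^2}$ are
$O(\tau)$. Since $\Delta(K)$ is open, smoothing this difference gives~$m$.
\end{proof}

The next two lemmas are the two prohibitions of section~2.

\begin{lemma}\label{complementary}
If $K$ and $K'$ are threads of complementary types, then $\dist(K,K')\geq2$.
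\end{lemma}
\begin{proof}
Otherwise there are $u\in K$ and $v\in K'$ with $0<\abs{u-v}<2$. Let $\Pi$ be
a plane through $u$ and $v$ that contains a horizontal line orthogonal to
$u-v$. The unit circles about $u$ and $v$ in $\Pi$ cross transversally at a
point of $\Omega$, whose height is that of $(u+v)/2$. Replace the threads by
small subcontinua through $u$ and $v$. Lemma~\ref{shell}, with axes normal to
$\Pi$, gives curves in $\Delta(K)$ and $\Delta(K')$ that are close to the two
circles and lie in a common plane. These curves also cross in $\Omega$. So
$\Delta(K)\cap\Delta(K')\cap\Omega$ is a non-empty open set that meets no
color class, which is impossible.
\end{proof}

To measure winding, we introduce a phase. Let $K$ be a thread of type
$\{1,2,3\}$. On a fixed compact subset of $\Delta(K)\cap\Omega'$, for small
$r$ we have $p_1^r=p_2^r=p_3^r=0$. At a point $x$ of this subset that is not in
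$X_4\cap X_5\cap X_6$, either one or two of the weights
$\max(p_j^r(x)-1/10,0)$ are positive. Place the weight of color $j$ at the
point $j$ of the circle $\R/3\Z$. The \emph{phase} $G(x)\in\R/3\Z$ is the
center of mass of these weights, taken on the shorter arc between them. It is
continuous where it is defined.

Call a unit path in the subset \emph{proper} if $x(t)$ and $y(t)$ never lie in
a common $X_i$. The phase is defined at both $x(t)$ and $y(t)$ on a proper
path, and the two phases lie in disjoint faces of the triangle with vertices
$4,5,6$. So, for any continuous lifts of the two phases to $\R$, there is an
integer $n$ such that
\begin{equation}\label{locking}
3n+1\leq G(y(t))-G(x(t))\leq3n+2\qquad\text{for all }t.
\end{equation}
By lemma~\ref{zoom}(\ref{zpath}), finitely many unit paths in the interior of
$\Delta(K)\cap\Omega'$ can all be made proper, for small $r$, by one
arbitrarily small rigid motion. The same remarks apply to
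$\Delta(K)\cup\Delta(K')$ if $K'$ is a second thread of type $\{1,2,3\}$.

\begin{lemma}\label{equal}
If $u,v\in\Cyl(20,\epsilon/100)$ lie on threads of the same type, then
$\abs{u-v}\notin(1,2)$.
\end{lemma}
\begin{proof}
Suppose that $1<\abs{u-v}<2$, where $u\in K$, $v\in K'$, and both threads have
type $\{1,2,3\}$. Take $\Pi$ as in the previous proof. Its unit vectors have
height at most $\epsilon/50$ in absolute value. So the unit circles
$\Gamma_u,\Gamma_v\subset\Pi$ about $u$ and $v$ lie in the interior of
$\Omega'$. For $y\in\Gamma_v$, let $y^+$ and $y^-$ be the points of $\Gamma_v$
at distance $1$ from $y$ in the positive and negative directions. Let $w$ be a
point where the circles cross.

We use two unit paths. The first is $(y,y^+)$, where $y$ goes once around
$\Gamma_v$. For the second, move $x$ along $\Gamma_u$, starting at $w$, so that
$\abs{x-v}$ increases from $1$ to $2$. This is possible since $\abs{u-v}>1$.
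The two points of $\Gamma_v$ at distance $1$ from $x$ have arguments
$\arg(x-v)\pm\arccos(\abs{x-v}/2)$ about $v$, and they merge at the end. Going
out with one of them and returning with the other, we get a unit path from
$(w,w^-)$ to $(w,w^+)$. Its first point stays in a proper subarc of
$\Gamma_u$. The track of its second point is homotopic in $\Gamma_v$ to the
arc from $w^-$ to $w^+$ through $w$.

This configuration survives $C^1$-small perturbations of the circles within a
plane. Indeed, the circles cross transversally at $w$, and the points $y^\pm$
are transversal intersections too. Moreover, $1$ is a regular value of
$\abs{x-y}^2$ on $\Gamma_u\times\Gamma_v$: at a critical pair the points
$u,x,y,v$ would be collinear, forcing $\abs{u-v}\in\{1,3\}$. So, by
lemma~\ref{shell}, we may replace the circles with curves in $\Delta(K)$ and
$\Delta(K')$. After a small rigid motion, both paths are proper.

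Lift $G$ to the universal cover of $\Gamma_v$. By \eqref{locking} for the first
path, $G(w^+)-G(w^-)$ lies in $[6n+2,6n+4]$ for some integer $n$, and so has
absolute value at least $2$. Along the second path, the lifted phase of the
first point returns to its initial value. Hence \eqref{locking} gives
$\abs{G(w^+)-G(w^-)}\leq1$, a contradiction.
\end{proof}

\begin{lemma}\label{nine}
Let $u\in\Cyl(15,\epsilon/200)$ lie on a thread of type $I$.
\begin{enumerate}
\item\label{ninea} For every type $J$ with $\abs{I\cap J}=1$ there is a thread
of type $J$ in $\overline{B(u,1)}$.
\item\label{nineb} In $u+\Cyl(2,\epsilon/1000)$ there are two threads whose
types have exactly two colors in common and whose union has diameter at
most~$1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $I=\{1,2,3\}$, and that the thread $K$ through $u$ lies in
$B(u,\tau)$, where $\tau$ is very small in terms of $\epsilon$. By symmetry it
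suffices to prove (\ref{ninea}) for the types that contain $4$ and $5$.

\textbf{The drum: }Apply lemma~\ref{shell} with the vertical axis. For some
$\lambda\in\{1,6,36\}\cdot10^{-6}\epsilon$, the interval $[\lambda,5\lambda]$
contains no exceptional value. Let $\Sigma\subset\Delta(K)$ be the graph over
this interval, and let $C$ be the drum $\{\rho\leq m(\vartheta,t)\}$ with side
$\Sigma$. Its rim $\Gamma$ is at level $t=\lambda$. Each point of $\Sigma$ lies
in $B(x,1)$ for some $x\in K$, and this ball contains the axis of the drum.
Therefore
\begin{equation}\label{inside}
C\subset\bigcup_{x\in K}B(x,1).
\end{equation}

For a point of $\Sigma$ at level $t$ and a level $t'\in[\lambda,5\lambda]$,
there is a unique \emph{forward neighbor}: a point of $\Sigma$ at level $t'$
and at distance $1$, whose angle $\vartheta$ is greater by
$\psi(t,t')+O(\tau)$. It depends smoothly on the data. Since
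$(1-10\lambda^2)^2>(1-\lambda^2)(1-25\lambda^2)$, formula \eqref{angle} gives
$\psi(\lambda,5\lambda)<\pi/3$. So a forward step between the two extreme
levels increases $\vartheta$ by at most some $\beta<\pi/3$.

Consider five unit paths, each formed by a point and a forward neighbor. In
three of them the first point goes once around $\Sigma$, and $(t,t')$ is
$(\lambda,\lambda)$, $(\lambda,5\lambda)$ or $(5\lambda,\lambda)$. The other
two join the first of these paths to the second and to the third, by varying
one of the levels.

Move the drum by a small generic rigid motion, keeping the notation. The
inclusions $\Sigma\subset\Delta(K)$, $C\subset u+\Cyl(2,\epsilon/1000)$ and
\eqref{inside} persist. Along a subsequence of radii, we may assume that
\begin{itemize}
\item the five paths are proper, and $\Sigma$ misses $W_r$;
\item almost every point of $\Gamma$ is regular;
\item the functions $h_i^r$ are equicontinuous on $\Gamma$.
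\end{itemize}
The first item comes from lemma~\ref{zoom}, and the second from Fubini's
theorem. For the third, note that $h_i^r$ is $C^1$ and
$\norm{\nabla h_i^r}_{L^2}\leq\norm{\nabla h_i}_{L^2}$. By Fatou's lemma, the
integral of $\sum_i\abs{\nabla h_i^r}^2$ over almost every translate of
$\Gamma$ is bounded along a subsequence.

\textbf{The winding number: }Every point of $\Sigma$ is at distance $1$ from a
point of the open set $\Delta(K)\cap\Omega$. So the lower semicontinuous
function $1_{\Delta(K)\cap\Omega}*\sigma$ is at least some $\kappa>0$ near
$\Sigma$. Almost everywhere it is at most $h_4+h_5+h_6$. Hence, for small $r$,
\begin{equation}\label{kappa}
h_4^r+h_5^r+h_6^r\geq\kappa\qquad\text{on }\Sigma.
\end{equation}
Since $\Sigma$ has no bad points, it misses $X_4\cap X_5\cap X_6$ for small
$r$. Thus the phase is defined on all of $\Sigma$, and no three tiles of
different colors meet on $\Sigma$.

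Lift $G$ to the universal cover of $\Sigma$. There is an integer $N$ such that
$G(\vartheta+2\pi,t)=G(\vartheta,t)+3N$. The union of the five paths is
connected, so \eqref{locking} holds on all of them with the same $n$.
Exchanging the names of the colors $4$ and $5$ replaces $n$ by $-n-1$. So,
passing to a subsequence, we may assume that $n\geq0$.

Take $M$ forward steps, alternating between the extreme levels. The phase
grows by at least $(3n+1)M$, and $\vartheta$ grows by at most $\beta M$. The
function $G-3N\vartheta/(2\pi)$ is bounded. Letting $M\to\infty$ gives
$3N\beta/(2\pi)\geq3n+1$, and so
\begin{equation}\label{degree}
N>6n+2\geq2(2n+1).
\end{equation}

\textbf{Three distant tiles: }Triangulate and color the drum as before. Lift
the color of each vertex $v$ of $\Gamma$ to the integer that is congruent to it
modulo $3$ and is at distance less than $1$ from $G(v)$. This integer stays at
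distance less than $1$ from $G$ along both edges at $v$. In particular, the
lifted colors of adjacent vertices differ by at most $1$.

Go once around $\Gamma$. Count each step from color $4$ to color $5$ as $+1$
and each step from $5$ to $4$ as $-1$, and credit the step to the tile of its
vertex of color $4$. Let $\nu(T)$ be the total credited to the tile $T$. Then
\begin{equation}\label{total}
\sum_T\nu(T)=N.
\end{equation}
Call $T$ \emph{active} if $\nu(T)\neq0$. An active tile contains a run of
consecutive vertices of color $4$ that is flanked by color $5$ at one end and
by color $6$ at the other. At the first end $h_5^r\leq\alpha_r$. At the second
end $h_5^r\geq\kappa-2\alpha_r$, by \eqref{kappa}. By equicontinuity, every
active tile therefore contains an arc of $\Gamma$ whose length is bounded
below independently of $r$.

Fix a finite set of regular points of $\Gamma$ that meets every arc of this
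length and contains no two points at distance $1$. For small $r$, those of
its points that lie in $X_4$ belong to $A_4$. Pick one such point $z_T$ in each
active tile $T$, and give it the weight $\nu(T)$. Call two picked points
\emph{close} or \emph{far} according as their distance is less or more than
$1$. Each point is close to itself.

Let $z$ be a picked point. The points of $\Gamma$ within distance $1$ of $z$
form an arc $[z^-,z^+]$, each half of which spans an angle between $59^\circ$
and $61^\circ$. For small $r$ we can normalize the lift so that $G(z)=4$. Then
\eqref{locking} gives
\begin{equation*}
G(z^-)\in[2-3n,3-3n],\qquad G(z^+)\in[5+3n,6+3n].
\end{equation*}
So along this arc the lifted color makes, in net, one step from $4+3j$ to
$5+3j$ for each $j=-n,\dotsc,n$, and none for other $j$. By \eqref{regular},
each tile of color $4$ lies on one side of $S(z)$. Hence
\begin{equation}\label{window}
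\text{the picked points that are close to $z$ have total weight $2n+1$.}
\end{equation}

We claim that three of the picked points are pairwise far. First suppose that
each arc $(z,z^+)$, with $z$ picked, contains a picked point. Start from any
picked point $z_1$. Let $z_2$ be the first one after $z_1^+$, and let $z_3$ be
the first one after $z_2^+$. Both moves are by less than $122^\circ$, so
$z_1,z_2,z_3$ are pairwise far.

Otherwise, cut $\Gamma$ at an empty arc $(z,z^+)$, and list the picked points
in order as $z_1,\dotsc,z_m=z$. If two of them are close, then so are any two
between them. Suppose that there is no far triple. Then every point is close
to $z_1$ or to $z_m$. If some point is close to both, then it is close to all
the points, and $N=2n+1$ by \eqref{total} and \eqref{window}. If no point is
close to both, then $N=2(2n+1)$. Either case contradicts \eqref{degree}, and
the claim is proved.

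\textbf{Proof of (\ref{ninea}): }Let $c$ be the chain given by
lemma~\ref{fluxlemma}. If $T$ is active, then an edge from $T$ to some tile of
color $5$ has a non-zero coefficient in $\pi(\Gamma)=\partial c$. This edge
belongs to a triangle of $c$. The three tiles of the triangle do not meet on
$\Sigma$, so they share a connected subset of $C$ of diameter at least
$\theta$.

Apply this to three active tiles whose picked points are pairwise far. Pass to
a subsequence along which the three points and all the colors involved are
fixed, and all the sets involved converge. We obtain threads
$K_1,K_2,K_3\subset C$ whose types contain $4$ and $5$. By lemmas~\ref{limit}
and~\ref{closefar}, the limits of the three active tiles are at distance at
least $1$ from one another. So are the threads.

No thread in $C$ has type $\{4,5,6\}$, by \eqref{inside} and
lemma~\ref{complementary}. So each $K_l$ carries one of the colors $1,2,3$,
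and therefore misses $\Delta(K)$. With \eqref{inside}, this gives
$K_l\subset\overline{B(u,1)}$. Thus the distances between points of two of
these threads all lie in $[1,2]$. They are not all equal to $1$, nor all equal
to $2$, since the threads are infinite. By connectedness, one of them lies in
$(1,2)$. By lemma~\ref{equal} the three types are distinct. So they are
$\{1,4,5\}$, $\{2,4,5\}$ and $\{3,4,5\}$.

\textbf{Proof of (\ref{nineb}): }For a tile $T$ and a color $j$, let $c(T,j)$
be the sum of the coefficients in $c$ of the oriented triangles $TT'T''$ in
which $T'$ has color $4$ and $T''$ has color $j$. The edges from color $4$ to
color $5$ have total coefficient $N\neq0$ in $\partial c$. So $c(T,5)\neq0$
for some tile $T$. Passing to a subsequence, we may assume that its color $i$
is fixed. As $C$ contains no thread of type $\{4,5,6\}$, we have
$i\in\{1,2,3\}$.

It follows that $T$ does not occur in $\pi(\Gamma)=\partial c$. Counting in
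$\partial c$ the edges from $T$ to tiles of color $4$, we get
$\sum_jc(T,j)=0$. Hence $c(T,j)\neq0$ for some $j\notin\{i,4,5\}$. In the
limit we obtain threads in $C$ of types $\{i,4,5\}$ and $\{i,4,j\}$. Both lie
in the limit of the tiles $T$, which has diameter at most $1$ by
lemmas~\ref{limit} and~\ref{closefar}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{measurable}]
Suppose that there is a measurable six-coloring. By corollary~\ref{exists} and
lemma~\ref{nine}(\ref{nineb}), there are threads
$L,L'\subset\Cyl(12,\epsilon/500)$, of types $I$ and $I'$, such that
$\abs{I\cap I'}=2$ and $L\cup L'$ has diameter at most $1$. Take $u\in L$. The
complement of $I'$ has exactly one color in common with $I$. By
lemma~\ref{nine}(\ref{ninea}), it is the type of a thread
$L''\subset\overline{B(u,1)}$. The infinite sets $L'$ and $L''$ both lie in
$\overline{B(u,1)}$, so $\dist(L',L'')<2$. This contradicts
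lemma~\ref{complementary}.
\end{proof}

\section{Concluding remarks}
Whether $\chi(\R^2)$ is $6$ or $7$ remains open. By theorem~\ref{main}, it is
$7$ exactly when $\chi(\R^2\times[0,\epsilon])$ is continuous at $\epsilon=0$.
Such continuity cannot be taken for granted: the line is two-colorable, while
every strip $\R\times[0,\epsilon]$ contains an odd cycle.

The thickness is used in three essential ways. It supplies the Fourier decay
behind lemma~\ref{zoom}. It supplies the odd cycles of lemma~\ref{three},
whereas the unit distance graph of a unit circle is a union of hexagons.
Finally, it turns triple points into continua, and so turns the circles about
them into open sets. A proof for the plane along these lines would have to
deal with points where four or more colors meet, even if the coloring is a map
bounded by arcs of unit circles.

Our proof gives no explicit $7$-chromatic graph. It does show that seven
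colors are needed for some finite union of parallel planes lying arbitrarily
close together. It would be interesting to know whether the number of planes
can be bounded independently of $\epsilon$, and in particular whether two
planes are enough.

\end{document}
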